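\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Operator Khintchine Inequalities\\by a Rank-One Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chuah, Liu and Mei that the $p=1$
operator Khintchine constant of an orthonormal system $W$ satisfies
$A_1(W)\leq\sqrt{1+Z_2(W)}$, and of their sharp value $A_1=\sqrt2$ for the
Rademacher sequence. Both follow from one lemma: the optimal constant is at
most the $L_2$ to $L_1$ ratio of the modulus of an extremal sum, computed
in any vector state. The lemma uses only the triangle and Cauchy--Schwarz
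inequalities. It replaces the duality, truncation, iteration and
coefficient factorization in the earlier proofs. We also shorten the proof
of their converse for subsets of discrete groups.
\end{abstract}

\section*{Introduction}
Let $(\eps_k)$ be the Rademacher functions. At $p=1$, the classical
Khintchine inequality for scalars $c_1,\ldots,c_n$ reads
\begin{equation}\tag{K1}
 \Big(\sum_k|c_k|^2\Big)^{1/2}\leq\sqrt2\,\Big\|\sum_kc_k\eps_k\Big\|_1.
\end{equation}
The best constant was found by Szarek~\cite{Sz}, and Lata\l a and
Oleszkiewicz~\cite{LO} obtained it in a few lines from the Walsh expansion
of an even function. An older argument of Littlewood~\cite{Li} gives only
$\sqrt3$, but applies to every system with a fourth-moment bound. It
consists of H\"older's inequality $\|f\|_2^6\leq\|f\|_1^2\|f\|_4^4$.

For matrix coefficients, the $\ell_2$ norm is replaced by the column--row
sum norm of Section~\ref{sec:norm}. Given an orthonormal system $W=(x_k)$,
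let $A_1(W)$ be the least constant such that
\begin{equation}\tag{OK1}
 \|(C_k)\|_{S_1^d(\ell_2)}\leq A_1(W)\Big\|\sum_kC_k\otimes x_k\Big\|_1
\end{equation}
for all $d$ and all finitely supported families $(C_k)$ in $M_d(\C)$.
Lust-Piquard and Pisier~\cite{LPP} showed that $A_1$ is finite for the
Rademacher sequence. Haagerup and Musat~\cite{HM} bounded it by $\sqrt3$,
and found the exact value $\sqrt2$ for Steinhaus and complex Gaussian
variables. Chuah, Liu and Mei~\cite{CLM} proved that
\[
 A_1(W)\leq\sqrt{1+Z_2(W)}
 \qquad\text{and}\qquad
 A_1(\{\eps_k:k\geq1\})=\sqrt2,
\]
where $Z_2(W)$ is the constant recalled in Section~\ref{sec:Z2}.

These two results have separate proofs in~\cite{CLM}. The first
follows~\cite{HM}: one passes to the dual problem and builds a bounded
operator with prescribed coefficients by repeated spectral truncation.
Li and Shi~\cite{LS} recently used the same scheme for the entries of a
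Haar unitary. The second starts from an extremal sum with self-adjoint
coefficients. It combines a Hahn--Banach extension, the equality case of
trace duality, and Cadilhac's factorization of the
coefficients~\cite{Ca}. Fournier~\cite{Fo} has a proof without duality
for Rademacher and lacunary series, which gives the constant $2$.

We derive both results from one observation, Lemma~\ref{lem:key}. Fix $d$
and finitely many $x_k$, let $A$ be the best constant for these data, and
let $f=\sum_kC_k\otimes x_k$ attain it. Write
$E_d=\operatorname{id}\otimes\tau$ for the entrywise mean. Then
\begin{equation}\label{eq:intro}\tag{$*$}
 A\,\langle E_d(|f|)\xi,\xi\rangle
 \leq\langle E_d(|f|^2)\xi,\xi\rangle^{1/2}
 \qquad\text{for every unit vector }\xi\in\C^d.
\end{equation}
The proof compares $f$ with $f(I_d-tq)$, where $q$ is the projection onto
$\C\xi$ and $t$ is small. With \eqref{eq:intro} in hand, the two classical
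arguments finish the work. Littlewood's, applied at a top eigenvector of
the square function, gives the $Z_2$ bound (Theorem~\ref{thm:main}), and
does so directly for systems in $L_4$. That of Lata\l a and Oleszkiewicz,
applied after summing the square of \eqref{eq:intro} over a basis, gives
the Rademacher constant (Theorem~\ref{thm:rad}).

The new step is \eqref{eq:intro}, with its proof and its use at a single
eigenvector. The idea of studying the mean modulus of an extremal sum
comes from the Rademacher proof in~\cite{CLM}. Varying a norm-attaining
element is also familiar from Haagerup's proof of the little Grothendieck
inequality for $C^*$-algebras~\cite{Ha}. The two moment estimates,
Lemmas~\ref{lem:fourth} and~\ref{lem:even}, are known from~\cite{HM,CLM};
we prove them in full, so that no result of those papers is assumed.

Section~\ref{sec:converse} treats the remaining principal result
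of~\cite{CLM}, a converse for group unitaries. One way of writing their
test coefficients covers four of their five configurations, and leaves
only a coset of a subgroup of order three.

\section{Preliminaries}
\subsection{Matrix-valued sums}
Throughout, $\mathcal M$ is a von Neumann algebra with a normal faithful
tracial state $\tau$, and $\tr$ is the unnormalized trace on $M_d(\C)$.
The $L_p$ norms on $M_d(\C)\otimes\mathcal M$ refer to $\tr\otimes\tau$,
and a matrix $a$ is identified with $a\otimes1$. We use the polar
decomposition, the identity $\|f^*\|_1=\|f\|_1$, and the Cauchy--Schwarz
inequality $\|gh\|_1\leq\|g\|_2\|h\|_2$; see~\cite{PX}. The map
$E_d=\operatorname{id}\otimes\tau$ is positive, preserves the trace, and
satisfies $E_d(agb)=aE_d(g)b$ for $a,b\in M_d(\C)$.

A family $W=(x_k)$ in $L_2(\mathcal M)$ is orthonormal if
$\tau(x_i^*x_j)=\delta_{ij}$. As $\tau$ is a trace, $W^*=(x_k^*)$ is then
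orthonormal too. To a finite sum $f=\sum_kC_k\otimes x_k$ we attach the
matrices
\[
 P=\sum_kC_k^*C_k=E_d(|f|^2),\qquad Q=\sum_kC_kC_k^*=E_d(|f^*|^2).
\]

\subsection{The column--row norm}\label{sec:norm}
The column and row norms of $(C_k)$ are $\|(C_k)\|_c=\tr(P^{1/2})$ and
$\|(C_k)\|_r=\tr(Q^{1/2})$. They are the trace norms of the block column
and the block row with entries $C_k$. Put
\[
 \|(C_k)\|_{S_1^d(\ell_2)}
 =\inf_{C_k=X_k+Y_k}\big\{\|(X_k)\|_c+\|(Y_k)\|_r\big\}.
\]
This norm is at most the column norm, and is unchanged when every $C_k$
is replaced by $C_k^*$. For every orthonormal system,
\begin{equation}\label{eq:easy}
 \|f\|_1\leq\|(C_k)\|_{S_1^d(\ell_2)}.
\end{equation}
Indeed, for $\delta>0$ and $a=(P+\delta I_d)^{1/4}$ we have
$\|fa^{-1}\|_2^2=\tr(Pa^{-2})\leq\tr(a^2)$, so that
$\|f\|_1\leq\|fa^{-1}\|_2\|a\|_2\leq\tr(a^2)$. Letting $\delta\to0$ bounds
$\|f\|_1$ by the column norm. Adjoints give the row bound, and the
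triangle inequality gives \eqref{eq:easy}.

\subsection{The $Z_2$ constant}\label{sec:Z2}
For an orthonormal system $W\subset L_4(\mathcal M)$, set
$z_{ij}=x_i^*x_j-\delta_{ij}1$, so that $\tau(z_{ij})=0$.
Following~\cite{CLM}, let $Z_2^c(W)$ be the best constant in
\begin{equation}\label{eq:Z2}
 \Big\|\sum_{i,j}a_{ij}z_{ij}\Big\|_2^2\leq Z_2^c(W)\sum_{i,j}|a_{ij}|^2,
\end{equation}
where $(a_{ij})$ runs over the finitely supported scalar arrays, and let
\[
 Z_2(W)=\max\{Z_2^c(W),Z_2^c(W^*)\}=Z_2(W^*).
\]

\section{The $Z_2$ constant bounds the Khintchine constant}
The following statement is \cite[Theorem~3.1]{CLM}, together with its
extension to unbounded systems \cite[Remark~3.7]{CLM}.

\begin{theorem}\label{thm:main}
Let $W\subset L_4(\mathcal M)$ be orthonormal, with $Z_2(W)<\infty$. If
$d,n\in\N$, $x_1,\ldots,x_n\in W$ are distinct, and
$C_1,\ldots,C_n\in M_d(\C)$, then
\[
 \Big\|\sum_kC_k\otimes x_k\Big\|_1
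 \leq\|(C_k)\|_{S_1^d(\ell_2)}
 \leq\sqrt{1+Z_2(W)}\,\Big\|\sum_kC_k\otimes x_k\Big\|_1.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $d$ and an orthonormal family $x_1,\ldots,x_n$. By linear
independence, $(C_k)\mapsto\|\sum_kC_k\otimes x_k\|_1$ is a norm on the
finite-dimensional space $M_d(\C)^n$. Hence the maximum
\begin{equation}\label{eq:A}
 A=\max\Big\{\|(C_k)\|_{S_1^d(\ell_2)}:
        \Big\|\sum_kC_k\otimes x_k\Big\|_1=1\Big\}
\end{equation}
exists. We call $f=\sum_kC_k\otimes x_k$ \emph{extremal} if $\|f\|_1=1$
and $\|(C_k)\|_{S_1^d(\ell_2)}=A$. Taking adjoints preserves both norms,
so $f^*$ is then extremal for $x_1^*,\ldots,x_n^*$, with the same $A$ and
with $P$ and $Q$ interchanged.

\begin{lemma}[Rank-one perturbation]\label{lem:key}
If $f$ is extremal, then every unit vector $\xi\in\C^d$ satisfies
\[
 A\,\langle E_d(|f|)\xi,\xi\rangle\leq\langle P\xi,\xi\rangle^{1/2}.
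\]
\end{lemma}

\begin{proof}
Put $m=\langle E_d(|f|)\xi,\xi\rangle$ and
$\sigma=\langle P\xi,\xi\rangle^{1/2}$. Let $q$ be the orthogonal
projection onto $\C\xi$, and let $a=I_d-tq$ with $0<t<1$. Since
$qPq=\sigma^2q$, the family $(C_kq)$ has column norm $\sigma$. Splitting
$C_k=tC_kq+C_ka$ and applying \eqref{eq:A} to $(C_ka)$, we get
\[
 A=\|(C_k)\|_{S_1^d(\ell_2)}\leq t\sigma+A\|fa\|_1.
\]
Let $f=u|f|$ be the polar decomposition. We have $\|u|f|^{1/2}\|_2=1$ and
$a^2=I_d-(2t-t^2)q$, so Cauchy--Schwarz gives
\[
 \|fa\|_1^2\leq\big\||f|^{1/2}a\big\|_2^2
 =\tr\big(E_d(|f|)a^2\big)=1-(2t-t^2)m.
\]
Thus $\|fa\|_1\leq1-(t-t^2/2)m$. Substituting in the previous inequality
yields $A(1-t/2)m\leq\sigma$. Now let $t\to0$.
\end{proof}

Next comes the fourth-moment computation of~\cite{HM} and
\cite[Lemma~3.3]{CLM}. We need it at one vector only, where the scalar
inequality \eqref{eq:Z2} suffices.

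\begin{lemma}\label{lem:fourth}
Let $f=\sum_kC_k\otimes x_k$ with $x_k$ as in Theorem~\ref{thm:main}.
Suppose that $Q\leq\sigma^2I_d$ and that $P\xi=\sigma^2\xi$ for a unit
vector $\xi$. Then
\[
 \langle E_d(|f|^4)\xi,\xi\rangle\leq(1+Z_2(W))\,\sigma^4.
\]
\end{lemma}

\begin{proof}
In an orthonormal basis $\eta_1=\xi,\eta_2,\ldots,\eta_d$, the first
column of $f^*f$ has entries
\[
 y_l=\sigma^2\delta_{l1}1+\sum_{i,j}\langle C_i^*C_j\xi,\eta_l\rangle z_{ij}.
\]
The $z_{ij}$ are orthogonal to $1$, so \eqref{eq:Z2} gives
\[
 \langle E_d(|f|^4)\xi,\xi\rangle=\sum_l\|y_l\|_2^2
 \leq\sigma^4+Z_2(W)\sum_{i,j}\|C_i^*C_j\xi\|^2.
\]
The last sum equals
$\sum_j\langle QC_j\xi,C_j\xi\rangle\leq\sigma^2\sum_j\|C_j\xi\|^2=\sigma^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:easy}, we must show that $A^2\leq1+Z_2(W)$. Let $f$
be extremal. Passing to $f^*$ and $W^*$ if necessary, assume that
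$\|Q\|_\infty\leq\|P\|_\infty$. Put $\sigma^2=\|P\|_\infty>0$ and choose a
unit vector $\xi$ with $P\xi=\sigma^2\xi$. The numbers
$m_r=\langle E_d(|f|^r)\xi,\xi\rangle$ are the moments of a probability
measure on $[0,\infty)$, namely the spectral distribution of $|f|$ in the
normal state $g\mapsto\langle E_d(g)\xi,\xi\rangle$. The scalar H\"older
inequality therefore gives $m_2^3\leq m_1^2m_4$. Since $m_2=\sigma^2$,
Lemmas~\ref{lem:key} and~\ref{lem:fourth} show that
\[
 A^2\sigma^6\leq(Am_1)^2m_4\leq\sigma^2\cdot(1+Z_2(W))\,\sigma^4.\qedhere
\]
\end{proof}

\section{The Rademacher constant}
The Rademacher sequence has $Z_2=2$, so Theorem~\ref{thm:main} gives the
constant $\sqrt3$. Using Lemma~\ref{lem:key} on a whole basis, instead of
one vector, gives the sharp bound of \cite[Theorem~4.1]{CLM}.

\begin{theorem}\label{thm:rad}
For all $d,n\in\N$ and $C_1,\ldots,C_n\in M_d(\C)$,
\[
 \Big\|\sum_kC_k\otimes\eps_k\Big\|_1
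 \leq\|(C_k)\|_{S_1^d(\ell_2)}
 \leq\sqrt2\,\Big\|\sum_kC_k\otimes\eps_k\Big\|_1,
\]
and $\sqrt2$ cannot be replaced by a smaller constant.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:rad}}
Realize $\eps_1,\ldots,\eps_n$ as the coordinates on $\{-1,1\}^n$, and
write $\mathbb E$ for the uniform average. In this section $\|\cdot\|_2$
is always the Hilbert--Schmidt norm of a matrix. We need the estimate of
Lata\l a and Oleszkiewicz~\cite{LO} in the matrix form of
\cite[Lemma~4.3]{CLM}, and we follow their argument. Its first step is a
classical property of the modulus; see~\cite{AY,Ki}.

\begin{lemma}\label{lem:even}
Let $Y=|\sum_k\eps_kH_k|$, where the matrices $H_k$ are self-adjoint. Then
$\mathbb E\|Y\|_2^2\leq2\|\mathbb EY\|_2^2$.
\end{lemma}

\begin{proof}
For self-adjoint matrices $H,K$ with positive and negative parts
$H_\pm,K_\pm$,
\[
 \|H-K\|_2^2-\big\||H|-|K|\big\|_2^2=4\tr(H_+K_-+H_-K_+)\geq0.
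\]
So reversing the $k$-th sign changes $Y$ by at most $2\|H_k\|_2$ in norm.
In terms of the Walsh expansion $Y=\sum_SY_S\prod_{j\in S}\eps_j$,
Parseval's identity turns this into
$\sum_{S\ni k}\|Y_S\|_2^2\leq\|H_k\|_2^2$. Reversing all signs leaves $Y$
unchanged, so $Y_S=0$ when $|S|=1$. Hence
\[
 2\big(\mathbb E\|Y\|_2^2-\|\mathbb EY\|_2^2\big)
 \leq\sum_S|S|\,\|Y_S\|_2^2
 \leq\sum_k\|H_k\|_2^2=\mathbb E\|Y\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
The first inequality is \eqref{eq:easy}. Define $A$ by \eqref{eq:A} with
$x_k=\eps_k$, and let $f=\sum_k\eps_kC_k$ be extremal. Square the
inequality of Lemma~\ref{lem:key} and sum over an orthonormal eigenbasis
of $\mathbb E|f|$. Doing the same for $f^*$, we obtain
\[
 A^2\big\|\mathbb E|f|\big\|_2^2\leq\tr P,\qquad
 A^2\big\|\mathbb E|f^*|\big\|_2^2\leq\tr Q.
\]
Apply Lemma~\ref{lem:even} to
$H_k=\left(\begin{smallmatrix}0&C_k^*\\C_k&0\end{smallmatrix}\right)$, for
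which $Y=|f|\oplus|f^*|$. Then
\[
 A^2\|\mathbb EY\|_2^2\leq\tr P+\tr Q=\mathbb E\|Y\|_2^2
 \leq2\|\mathbb EY\|_2^2.
\]
As $\mathbb EY\neq0$, this gives $A\leq\sqrt2$. The scalar sum
$\eps_1+\eps_2$ has $L_1$ norm $1$ and coefficient norm $\sqrt2$, which
proves optimality.
\end{proof}

\section{A small Khintchine constant forces $Z_2\leq2$}\label{sec:converse}
Let $\Gamma$ be a discrete group with identity $e$. Let $\lambda_x$,
$x\in\Gamma$, be the unitaries of its left regular representation, and
$\tau(\lambda_x)=\delta_{x,e}$ the canonical trace. For $V\subset\Gamma$,
let $Z_2^c(V)$ be the supremum over $h\neq e$ of the number of $x\in V$
with $xh\in V$, and put $Z_2(V)=\max\{Z_2^c(V),Z_2^c(V^{-1})\}$. Set
\[
 J=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\tfrac12\cos\theta}\,d\theta,
 \qquad c_*=\frac{\sqrt2}J.
\]
For $0<|s|\leq1/2$, the mean of $\sqrt{1+s}$ and $\sqrt{1-s}$ has square
$(1+\sqrt{1-s^2})/2\in(3/4,1)$. Hence $\sqrt3/2<J<1$, and
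$\sqrt2<c_*<\sqrt3$. The next statement is \cite[Theorem~2.5]{CLM}.

\begin{theorem}\label{thm:converse}
Let $V\subset\Gamma$ and $0<K<c_*$. Suppose that
\[
 \|(C_x)\|_{S_1^2(\ell_2)}\leq K\Big\|\sum_xC_x\otimes\lambda_x\Big\|_1
\]
for all families in $M_2(\C)$ supported on at most six points of $V$.
Then $Z_2(V)\leq2$.
\end{theorem}

The test sums below, and the averaging over a phase, are taken
from~\cite{CLM}. Formula~\eqref{eq:test} makes it unnecessary to list the
ways in which their frequencies can coincide, or to treat elements of
order two separately.

\begin{proof}
We first note that
\begin{equation}\label{eq:lower}
 P,Q\leq I_2\quad\Longrightarrow\quad\|(C_x)\|_{S_1^2(\ell_2)}\geq\tr P.
\end{equation}
Indeed, the block column and block row with entries $C_x$ are then
contractions, so any decomposition $C_x=X_x+Y_x$ satisfies
\[
 \tr P=\tr\sum_xC_x^*X_x+\tr\sum_xY_xC_x^*\leq\|(X_x)\|_c+\|(Y_x)\|_r.
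\]
By taking adjoints, the hypothesis holds for $V^{-1}$ as well. It is thus
enough to rule out distinct $a,b,c\in V$ with $ah,bh,ch\in V$ for some
$h\neq e$. Call $x$ and $y$ \emph{adjacent} if $x^{-1}y\in\{h,h^{-1}\}$.

Suppose that $a,b,c$ are pairwise adjacent. Then $\{b,c\}=\{ah,ah^{-1}\}$
and $h^3=e$. So $\lambda_a+\lambda_b+\lambda_c$ is $3\lambda_a$ times a
projection of trace $1/3$, and has $L_1$ norm $1$. Taking
$C_a=C_b=C_c=e_{11}/\sqrt3$ in \eqref{eq:lower} gives $K\geq\sqrt3>c_*$,
a contradiction.

Otherwise, relabel so that $a$ and $c$ are not adjacent. For $|z|=1$,
define column vectors $v_a=e_1/2$, $v_b=e_2/\sqrt2$, $v_c=ze_1/2$ in
$\C^2$, and $v_x=0$ for all other $x$. Put $B=\sum_xv_x\otimes\lambda_x$
and
\begin{equation}\label{eq:test}
 F=B\begin{pmatrix}1&\lambda_h\end{pmatrix}=\sum_xC_x\otimes\lambda_x,
 \qquad C_x=\begin{pmatrix}v_x&v_{xh^{-1}}\end{pmatrix}.
\end{equation}
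This family is supported in $\{a,b,c,ah,bh,ch\}$. Adjacent points carry
orthogonal vectors, so the two columns of each $C_x$ are orthogonal.
Therefore $P=\sum_x\|v_x\|^2I_2=I_2$. Also $Q=2\sum_xv_xv_x^*=I_2$, and
\eqref{eq:lower} gives $2\leq K\|F\|_1$. On the other hand,
$FF^*=2BB^*$, whence
\[
 \|F\|_1=\sqrt2\,\tau\big((B^*B)^{1/2}\big)
 =\sqrt2\,\tau\Big(\big(1+\tfrac12\operatorname{Re}(z\lambda_{a^{-1}c})\big)^{1/2}\Big).
\]
By the spectral theorem for the unitary $\lambda_{a^{-1}c}$, the average
of the right side over the unit circle is $\sqrt2J$. Thus
$2\leq K\sqrt2J$, which again contradicts $K<c_*$.
\end{proof}

\end{document}
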